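\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\def\K{{\bf K}}
\def\eps{{\varepsilon}}
\def\bE{{\mathbb E}}
\def\bP{{\mathbb P}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\cL{{\cal L}}
\def\1{{\bf 1}}
\def\tv{{\rm tv}}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Exact small time asymptotics for Brownian motion\\ with supercritical drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d\geq3$ and let $b$ be any vector field in $L^{d-1}_{\rm loc}(\bR^d)$. We prove that the heat kernel of $\frac12\Delta+b\cdot\nabla$, divided by the Gaussian kernel, converges as $t\downarrow0$ to the exponential of the line integral of $b$. This holds for all starting points outside a set of Hausdorff dimension at most one, along almost every ray. No Kato, smallness or divergence condition is imposed. The exponent $d-1$ is sharp: for some Kato class drift lying in every $L^p$ with $1\le p<d-1$, the conclusion fails at every pair of distinct points.
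\end{abstract}

\section{Introduction}

Varadhan \cite{V} proved that the exponential rate of decay of a heat kernel in small time is governed by the Riemannian distance, and Norris \cite{N} extended this to divergence form operators with measurable coefficients. For the heat kernel $q$ of $\cL=\frac12\Delta+b\cdot\nabla$ on $\bR^d$, the formula reads
\begin{equation}\label{var}
\lim_{t\downarrow0}t\log q(t,x,y)=-|x-y|^2/2 .
\end{equation}
Chen, Fang and Zhang \cite{CFZ} established \eqref{var} for $d\geq3$ when the drift is a function or a measure in the Kato class $\K_{d,1}$. For a function, this means that
$$\lim_{r\downarrow0}\sup_z\int_{B(z,r)}|b(\xi)|\,|z-\xi|^{1-d}d\xi=0 .$$
The process is then the one constructed by Bass and Chen \cite{BC}, and it has a continuous density by Kim and Song \cite{KS}. At the scaling critical level, Hino and Matsuura \cite{HM} obtained an integrated form of \eqref{var} for $b\in L^d+L^\infty$. Recently Feng and Zhao \cite{FZ} proved \eqref{var} for a class of critical divergence free drifts which includes those in $L^{d,\infty}$.

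Formula \eqref{var} determines $q$ only up to a factor $e^{o(1/t)}$, and the drift does not appear in it. For smooth $b$ the true size of $q$ is given by Molchanov's formula \cite{M}; see also Azencott \cite{A}. With $p(t,x,y)=(2\pi t)^{-d/2}e^{-|x-y|^2/(2t)}$, it states that
\begin{equation}\label{mol}
\lim_{t\downarrow0}\frac{q(t,x,y)}{p(t,x,y)}=e^{I(x,y)},\qquad
I(x,y):=\int_0^1b(x+s(y-x))\cdot(y-x)\,ds .
\end{equation}
For measurable $b$, the right hand side makes sense on almost every line. No more can be expected, since $q$ does not change when $b$ is modified on a null set.

The purpose of this paper is to find the integrability of $b$ that is needed for \eqref{mol}. Throughout,
$$d\geq3\qquad\hbox{and}\qquad n:=d-1 .$$

\begin{definition}\rm
Let $b\in L^n_{\rm loc}(\bR^d;\bR^d)$. A point $x$ is {\it regular} if $\int_{B(x,r)}|b|^n=O(r^{1+\sigma})$ as $r\downarrow0$, for some $\sigma>0$.
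\end{definition}

By the Vitali covering lemma, the irregular points form a set of Hausdorff dimension at most one. By H\"older's inequality, there are none if $b\in L^p_{\rm loc}$ for some $p>d$.

Let $\bP^t_{x,y}$ be the law of the Brownian bridge from $x$ to $y$ in time $t$. Under it, $dX_s=dW_s+\frac{y-X_s}{t-s}ds$ for a Brownian motion $W$.

\begin{definition}\rm
For regular points $x\neq y$, the (minimal) heat kernel of $\cL$ is
\begin{equation}\label{def}
q(t,x,y)=p(t,x,y)\,\bE^t_{x,y}[Z_t],\qquad
Z_t=\exp\Big(\int_0^tb(X_s)\cdot dX_s-\frac12\int_0^t|b(X_s)|^2ds\Big).
\end{equation}
\end{definition}

The integrals converge almost surely; see \eqref{occ}. For bounded $b$, \eqref{def} is the usual continuous transition density. In general, Girsanov's theorem shows that every weak solution of $dX_t=dW_t+b(X_t)dt$ started at a regular point $x$ satisfies
$$\bP\Big(X_t\in dy,\ \int_0^t|b(X_s)|^2ds<\infty\Big)=q(t,x,y)\,dy .$$

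Our main result, Theorem \ref{T:main}, says that {\it for every $b\in L^{d-1}_{\rm loc}$, formula \eqref{mol} holds for every regular $x$ and almost every $y$}. Moreover, the total variation distance between the diffusion bridge and the Brownian bridge tends to zero. In $\bR^3$ this covers all locally square integrable drifts. Theorem \ref{T:sharp} shows that {\it $d-1$ cannot be replaced by a smaller exponent, even within $\K_{d,1}$}. In particular, the hypothesis of \cite{CFZ} does not imply \eqref{mol}, while a Kato class function in $L^{d-1}_{\rm loc}$ does satisfy it.

Unlike the logarithmic results of \cite{CFZ,FZ}, our statement has an exceptional set. On the other hand, we are not aware of an earlier proof of \eqref{mol} for general $b\in L^p$ with $p>d$, or of \eqref{var}, even almost everywhere, for general $b\in L^{d-1}$.

There are two difficulties. First, the bridge moves at speed of order $1/t$, so the drift acts like a potential of size $|b|/t$, and rare paths may dominate the expectation in \eqref{def}. Second, $L^{d-1}$ is supercritical. The drift may contain arbitrarily deep traps, Gaussian bounds may fail, and $Z_t$ need not have a finite moment of any order greater than one.

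In Section \ref{S:2} we prove a local maximum estimate that uses only the $L^{d-1}$ norm of the drift. In Section \ref{S:3} we divide space into cubes of side comparable to $t$. On cubes where the drift is small, the local estimate allows us to treat it as a potential, which is then controlled by a bound on a Laplace transform (Proposition \ref{P:FK}). By the maximum principle, each remaining cube costs only a constant factor. The upper and lower bounds are Propositions \ref{P:up} and \ref{P:low}. Sharpness is proved in Section \ref{S:4}.

Several ingredients have precedents. Gaining one dimension by selecting good spheres is a familiar device for divergence free drifts and degenerate equations; see \cite{SSSZ,BS}. Exceptional sets of small total length are used in \cite{FZ}. Anisotropic kernels like our $\Gamma$ appear in the work of Bogdan, Dziuba\'nski and Szczypkowski \cite{BDS} on Schr\"odinger heat kernels. The proof of Proposition \ref{P:FK} uses exponential weights in the manner of Davies \cite{D}.

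\section{Local estimates}\label{S:2}

In this section $b$ is bounded, but all constants depend on $d$ only unless indicated otherwise. We write $\bP_z$ for the law of the $\cL$-diffusion, $\bP^0_z$ for that of Brownian motion, and $\tau_D$ for the exit time from $D$. Put
$$\beta_f(z,r)=r^{-1/n}\|f\|_{L^n(B(z,r))}.$$
This quantity is invariant under the Brownian rescaling of drifts. We call $v$ {\it subharmonic} in an open set if it is nonnegative and locally Lipschitz there, and $v(z)\le\bE_zv(X_{\tau_B})$ for every relatively compact ball $B$ and every $z\in B$.

\begin{theorem}\label{T:max}
There are $\delta_0,C>0$ such that, if $\beta_b(z,3r)\le\delta_0$ and $v$ is subharmonic near $\overline{B(z,3r)}$, then
$$\sup_{B(z,r)}v\le Cr^{-d}\int_{B(z,3r)}v .$$
\end{theorem}

The proof compares the diffusion with Brownian motion. For a ball $D$, let $\tv(z,D)$ be the supremum of $|\bP_z(A)-\bP^0_z(A)|$ over $A\in{\cal F}_{\tau_D}$. On this $\sigma$-field, the relative entropy of $\bP_z^0$ with respect to $\bP_z$ is $\frac12\bE^0_z\int_0^{\tau_D}|b(X_s)|^2ds$. Pinsker's inequality gives
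\begin{equation}\label{pin}
\tv(z,D)^2\le C\int_D|b(\xi)|^2|\xi-z|^{2-d}d\xi .
\end{equation}
Let $m$ be a probability measure with $\sup_\xi\int|\xi-z|^{2-d}m(dz)\le Cr^{2-d}$, and let $D_z\subset B(z_0,r)$. Since $n\geq2$, \eqref{pin} and H\"older's inequality yield
\begin{equation}\label{pin2}
\int\tv(z,D_z)\,m(dz)\le C\beta_b(z_0,r).
\end{equation}

\noindent{\bf Proof of Theorem \ref{T:max}.} We may take the balls to be centered at $0$, with $r=1$. The function $M(\rho)=\max_{|z|\le\rho}v=\max_{|z|=\rho}v$ is continuous and nondecreasing, and we may assume $M(1)>0$. Let $\nu_1$ be the image of $|b|^n\1_{B(0,3)}dz$ under $z\mapsto|z|$. Let $\nu_2$ be the Stieltjes measure of $-(M(1)/M)^{1/d}$ on $[1,3]$; its mass is at most $1$. By the Hardy--Littlewood maximal inequality, there are an absolute constant $C_1\geq1$ and $\rho\in(1,2)$ such that
$$\nu_i([\rho-s,\rho+s])\le C_1s\,\nu_i(\bR)\qquad\hbox{for all }s>0,\ i=1,2 .$$
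Choose $z$ with $|z|=\rho$ and $v(z)=M(\rho)$, and normalize $v$ so that $v(z)=1$. Put $s_0=M(1)^{1/d}/(2C_1)\le1/2$. For $s\le s_0$ the two maximal bounds give
\begin{equation}\label{cone}
\beta_b(z,s)\le C\delta_0,\qquad M(\rho+s)\le\Big(1-\frac s{2s_0}\Big)^{-d}\le1+2^d\frac s{s_0}.
\end{equation}

Fix $r_0\in[s_0/2,s_0]$. Let $r_i=A^{-i}r_0$, and let $\sigma_i$ be the uniform distribution on $\partial B(z,r_i)$. Here $A=A(d)\geq2$ is so large that Brownian motion started on $\partial B(z,r_{i+1})$ leaves $B(z,r_i)$ with a law bounded by $\frac32\sigma_i$. Define
$$d_i=1-\sup\Big\{\int v\,dm:\ m\hbox{ is a probability measure},\ m\le2\sigma_i\Big\}.$$
Start the diffusion and Brownian motion from a law $m\le2\sigma_{i+1}$. By \eqref{pin2} and \eqref{cone}, their exit laws $m'$ and $m^0$ from $B(z,r_i)$ are within total variation distance $\eta:=C\delta_0\le1/4$. The normalization $m_1$ of $m'\wedge m^0$ therefore satisfies $m_1\le2\sigma_i$ and $m'\geq(1-\eta)m_1$. Using $\int v\,dm\le\int v\,dm'$ and \eqref{cone}, we get
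$$1-d_{i+1}\le(1-\eta)(1-d_i)+\eta(1+2^dA^{-i}).$$
That is, $(1-\eta)d_i\le d_{i+1}+2^d\eta A^{-i}$. As $v$ is Lipschitz near $z$, $d_i=O(A^{-i})$. Since $(1-\eta)A\geq3/2$, iteration gives $d_0\le C\eta\le1/2$ when $\delta_0$ is small. Hence $\int v\,d\sigma_0\geq1/4$. Integrating over $r_0$, we obtain $\int_{B(0,3)}v\geq cs_0^d=c'M(1)$. \qed

Fix $y$, put $q(s,\cdot,\cdot)=0$ for $s\le0$, and define
\begin{equation}\label{uGw}
\begin{gathered}
u(s,z)=\int_0^sq(s',z,y)ds',\qquad G(z)=\int_0^\infty e^{-s/2}q(s,z,y)ds,\\
w(z)=\sup_{s>0}e^{-s/2}q(s,z,y).
\end{gathered}
\end{equation}
Then $u(s,\cdot)\le e^{s/2}G$ and $\int_0^\infty e^{-s/2}u(s,\cdot)ds=2G$. The following qualitative facts are consequences of the strong Markov property and the classical Gaussian bounds on $q$ and $\nabla_zq$ for bounded drifts. The functions $u(s,\cdot)$, $G$ and $w$ are subharmonic off $y$. The first two are in $W^{2,2}_{\rm loc}$ there and satisfy $\cL v\geq0$. The suprema of $G$ and $w$ over $\{|z-y|\geq r\}$ are attained on $\{|z-y|=r\}$. Finally, $|z-y|^{d-2}G(z)$ and $|z-y|^dw(z)$ are bounded near $y$.

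We will recover $q$ from $u$ as follows. Stop Brownian motion, started at $0$, when it leaves a centered ball whose radius is independent and uniform on $[r/2,r]$. The exit time and position have a joint density $\phi_r(s,\xi)=r^{-d-2}\phi_1(s/r^2,\xi/r)$. The exit time from the unit ball has a smooth density which vanishes at $0$ and has an exponentially decaying derivative. So $\phi_1$ is bounded, $\phi_1(0,\cdot)=0$, and $\int_0^\infty\sup_\xi|\partial_s\phi_1|\,ds<\infty$. By the strong Markov property, for $|z-y|>r$,
\begin{equation}\label{smooth}
\Big|q(t,z,y)-\iint\phi_r(s,\xi)\,q(t-s,z+\xi,y)\,ds\,d\xi\Big|\le\tv(z,B(z,r))\,e^{t/2}\sup_{B(z,r)}w .
\end{equation}

\begin{lemma}\label{L:loc}
There is $R_0\geq4$ such that, after decreasing $\delta_0$, the following hold.
\begin{description}
\item{\rm(i)} Suppose $\beta_b(z,6r)\le\delta_0$, and $v\in W^{2,2}$ is subharmonic with $\cL v\geq0$ near $\overline{B(z,6r)}$. Then for every $f$,
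$$\int_{B(z,r)}|f||\nabla v|\le C\beta_f(z,r)\,r^{-2}\int_{B(z,6r)}v .$$
\item{\rm(ii)} If $\|b\|_{L^n(B(z,R_0))}\le\delta_0$, then $\bE_z\exp(-\tau_{B(z,R_0)}/2)\le1/2$.
\item{\rm(iii)} If $|z-y|\geq5r$ and $\beta_b(z,4r)\le\delta_0$, then
$$w(z)\le Cr^{-d-2}\sup_se^{-s/2}\int_{B(z,4r)}u(s,\cdot)+C\beta_b(z,4r)\sup_{B(z,4r)}w .$$
\end{description}
\end{lemma}

\pf (i) Testing $\cL v\geq0$ against $\chi^2v$, for a cutoff $\chi$, gives
$$\int\chi^2|\nabla v|^2\le C\int v^2(|\nabla\chi|^2+\chi^2|b|^2).$$
Hence $\int_{B(z,r)}|\nabla v|^2\le Cr^{d-2}\sup_{B(z,2r)}v^2$. Now apply Theorem \ref{T:max} and H\"older's inequality.

(ii) Let $D=B(z,R_0)$. Theorem \ref{T:max}, applied to $\xi\mapsto\bE_\xi e^{-\tau_D/2}$, and \eqref{pin} give
$$\bE_ze^{-\tau_D/2}\le C\sup_{\xi\in B(z,3)}\bE^0_\xi e^{-\tau_D/2}+C_{R_0}\delta_0 .$$
Choose $R_0$ large, and then $\delta_0$ small.

(iii) By \eqref{smooth}, for $\xi\in B(z,3r)$ the value $w(\xi)$ is at most the first term on the right plus $\tv(\xi,B(\xi,r))\sup_{B(z,4r)}w$. Average over $\xi$, and use \eqref{pin2} and Theorem \ref{T:max}. \qed

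Suppose $\beta_b(y,2\rho)$ is small enough, and let $v=G$ or $v=u(s,\cdot)$. Covering an annulus by balls of radius $\rho/24$, we deduce from (i) that
\begin{equation}\label{ann}
\int_{\rho/2\le|z-y|\le\rho}|f||\nabla v|\le C\beta_f(y,2\rho)\,\rho^{-2}\int_{B(y,2\rho)}v .
\end{equation}

\begin{lemma}\label{L:pole}
There are $R_1,\delta_1>0$ such that, if $\sum_{i\geq0}\beta_b(y,2^{-i}R_1)\le\delta_1$, then
$$G(z)\le C(|z-y|\wedge1)^{2-d},\qquad w(z)\le C(|z-y|\wedge1)^{-d}.$$
\end{lemma}

\pf Let $\Theta$ and $\Theta'$ be the best constants in these two bounds. They are finite. Put $D=B(y,R_1/2)$. By \eqref{ann}, $\int_D|b||\nabla G|\le C_{R_1}\delta_1\Theta$. The distribution $\frac12(1-\Delta)G$ is the unit mass at $y$ plus $b\cdot\nabla G$. So for $|z-y|\le2$,
$$G(z)\le C|z-y|^{2-d}+C\int_D|z-\xi|^{2-d}|b||\nabla G|(\xi)\,d\xi+\Theta\,\bE^0_ze^{-\tau_D/2}.$$
For $|z-y|=\rho\le1$, average this inequality over $B(z,3\rho/4)$ and apply Theorem \ref{T:max}. This gives
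$$\Theta\le C+\Big(C_{R_1}\delta_1+C\sup_{|z-y|\le2}\bE^0_ze^{-\tau_D/2}\Big)\Theta .$$
Thus $\Theta\le C$ if $R_1$ is large and then $\delta_1$ is small. Lemma \ref{L:loc}(iii) with $r=|z-y|/8$ now gives $\Theta'\le C+C\delta_1\Theta'$. \qed

\section{Exact small time asymptotics}\label{S:3}

Put $b_k=b\1_{\{|b|\le k\}}$, and let $q_k$ be the transition density for the drift $b_k$.

\begin{theorem}\label{T:main}
Let $d\geq3$ and $b\in L^{d-1}_{\rm loc}(\bR^d;\bR^d)$, and let $x$ be regular. For almost every unit vector $e$, every point $y=x+re$ with $r>0$ is regular, the integral $I(x,y)$ converges absolutely, and
$$\lim_{t\downarrow0}\bE^t_{x,y}\big|Z_t-e^{I(x,y)}\big|=0 .$$
In particular,
\begin{equation}\label{main}
q(t,x,y)=(2\pi t)^{-d/2}\exp\Big(-\frac{|x-y|^2}{2t}+I(x,y)+o(1)\Big)\qquad\hbox{as }t\downarrow0,
\end{equation}
and the total variation distance between $\bP^t_{x,y}$ and the diffusion bridge $Z_t\,\bP^t_{x,y}/\bE^t_{x,y}[Z_t]$ tends to zero. Formula \eqref{main} also holds with $\liminf_kq_k$ or $\limsup_kq_k$ in place of $q$.
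\end{theorem}

If in addition $b\in\K_{d,1}$, then for small $t$ the kernels $q_k$ converge pointwise to the continuous density of \cite{KS}, by dominated convergence in the perturbation series. So \eqref{main} applies to the kernel studied in \cite{CFZ}.

We write $z=(z_1,\bar z)\in\bR\times\bR^n$ and $\<\zeta\>=1+|\zeta|$, and we set
$$\varrho(\zeta)=|\zeta|-\zeta_1,\qquad\Gamma(\zeta)=\<\zeta\>^{-n/2}e^{-\varrho(\zeta)} .$$
The function $\varrho$ is subadditive, and $|\bar\zeta|^2\le2|\zeta|\varrho(\zeta)$. Brownian motion with drift $e_1$ has the kernel
\begin{equation}\label{K}
K_s(\zeta)=e^{\zeta_1-s/2}p(s,0,\zeta)=e^{-\varrho(\zeta)}(2\pi s)^{-d/2}e^{-(|\zeta|-s)^2/(2s)} .
\end{equation}
From the last expression,
\begin{equation}\label{Kb}
\int_1^\infty K_s(\zeta)ds\le C\Gamma(\zeta),\qquad\sup_{s\geq1}K_s(\zeta)\le C\<\zeta\>^{-1/2}\Gamma(\zeta).
\end{equation}
In the same way, the Green function $g$ of Brownian motion with drift $e_1/2$ satisfies
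\begin{equation}\label{g}
g(\zeta)\asymp\max(|\zeta|^{2-d},|\zeta|^{-n/2})\,e^{-\varrho(\zeta)/2}.
\end{equation}

The following estimate for additive functionals is a key step. The exponent $d-1$ enters through the Sobolev inequality in the hyperplanes orthogonal to the motion.

\begin{proposition}\label{P:FK}
Let $H=H_1+H_2\le1/16$, where $H_1,H_2\geq0$ have compact support. Let $Y$ be a Brownian motion with drift $\pm e_1/2$, with an initial law for which the expected occupation density is at most $\Lambda$ on $\{H>0\}$. Then
$$\bE\,e^{\int_0^\infty H(Y_s)ds}\le1+2\Lambda\|H\|_1\exp\Big(C\int_\bR\big(\|H_1(z_1,\cdot)\|_n^2+\|H_2(z_1,\cdot)\|_\infty\big)dz_1\Big).$$
\end{proposition}

\pf By reflection we may take the drift to be $e_1/2$. The Sobolev inequality for $W^{1,1}(\bR^n)$, applied to $\varphi^2$, shows that on each hyperplane $\{z_1={\rm const}\}$,
$$2\int H_1\varphi^2\le C\|H_1\|_n\|\varphi\|_2\|\nabla_{\bar z}\varphi\|_2\le\frac12\|\nabla_{\bar z}\varphi\|_2^2+C\|H_1\|_n^2\|\varphi\|_2^2 .$$
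Let $\kappa(z_1)$ be the minimum of $1/2$ and $C'(\|H_1(z_1,\cdot)\|_n^2+\|H_2(z_1,\cdot)\|_\infty)$, with $C'$ large. Using $H\le1/16$ where $\kappa=1/2$, we obtain
$$2\int_{\bR^d}H\varphi^2\le\frac12\int_{\bR^d}|\nabla\varphi|^2+\frac14\int_{\bR^d}\kappa\varphi^2 .$$
Put $\chi(z)=\int_{-\infty}^{z_1}\kappa$ and $\|h\|_*^2=\int He^{2\chi}h^2$. For bounded $h$, let
$$v(z)={\cal A}h(z):=\int g(\xi-z)H(\xi)h(\xi)d\xi,\qquad\varphi=e^\chi v .$$
Multiply the equation $-\frac12\Delta v-\frac12\partial_1v=Hh$ by $e^{2\chi}v$ and integrate by parts. The boundary terms on $\partial B(0,\rho)$ are $O(\rho^{-n/2})$, by \eqref{g} and the same upper bound for $\nabla g$ at infinity. Therefore
$$\|h\|_*\|v\|_*\geq\int He^{2\chi}hv=\frac12\int|\nabla\varphi|^2+\frac12\int(\kappa-\kappa^2)\varphi^2\geq2\|v\|_*^2 .$$
So $\|{\cal A}h\|_*\le\frac12\|h\|_*$, and
$$\int H{\cal A}^m1\le2^{-m}\|e^{-2\chi}\|_*\|1\|_*\le2^{-m}\|H\|_1e^{\int\kappa}.$$
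By the Markov property, the expectation in question is at most $1+\Lambda\sum_{m\geq0}\int H{\cal A}^m1$. \qed

We next choose the directions. Since $x$ is regular, $|b|^n|z-x|^{-1-\sigma}$ is locally integrable for some $\sigma\in(0,1/2]$. For $\rho>0$ let
$${\cal Y}_\rho=L^n\big((-\rho,\rho),|s|^{n-1-\sigma}ds;\bR^d\big).$$
By H\"older's inequality, ${\cal Y}_\rho\subset L^1(-\rho,\rho)$. In polar coordinates, the map $\omega\mapsto b(x+\cdot\,\omega)$ belongs to $L^n(S^{d-1};{\cal Y}_\rho)$. By the Lebesgue differentiation theorem for Bochner integrals, almost every $e$ satisfies $b(x+\cdot\,e)\in{\cal Y}_\rho$ and
\begin{equation}\label{leb}
\lim_{\alpha\downarrow0}\alpha^{-n}\int_{|\omega-e|\le\alpha}\|b(x+\cdot\,\omega)-b(x+\cdot\,e)\|^n_{{\cal Y}_\rho}d\omega=0
\end{equation}
for all integers $\rho$, and hence for all $\rho>0$. Fix such an $e$, and a point $y$ on the corresponding ray. After a rigid motion and a dilation, we may assume that $x=0$ and $y=e=e_1$. Put
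$$R=10R_0,\qquad\gamma=\sigma/(2n),\qquad\ell(z)=|z-x|\wedge|z-y| .$$
The next lemma says that near the line, $b$ is a smooth gradient plus a small error.

\begin{lemma}\label{L:gauge}
For each $\eps>0$ there are $\psi\in C_c^\infty(B(0,R+1))$ and $h_0>0$ such that $|\psi(y)-\psi(x)-I(x,y)|\le\eps$, and $f:=(b-\nabla\psi)\1_{B(0,R)}$ satisfies
$$\|f\|_{L^n(\{r/2\le\ell\le r,\ |\bar z|\le h\})}\le\eps\,h\,r^{1/n-1+\gamma}\qquad\hbox{for }r>0,\ 0<h\le h_0 .$$
In particular, $y$ is regular.
\end{lemma}

\pf Let $\eta>0$. Choose a smooth $J=(J_1,\bar J):\bR\to\bR^d$ with $\|b(\cdot\,e_1)-J\|_{{\cal Y}_R}\le\eta$. Choose $\psi$ equal to $\int_0^{z_1}J_1+\bar z\cdot\bar J(z_1)$ on $B(0,R)$. Then $\nabla\psi(se_1)=J(s)$ for $|s|<R$, and $|\psi(y)-\psi(x)-I(x,y)|\le C\eta$. By \eqref{leb}, there is $\alpha_0>0$ such that
$$\int_{|\bar z|\le\alpha|z|}|f|^n|z|^{-1-\sigma}dz\le C\eta^n\alpha^n\qquad\hbox{for }\alpha\le\alpha_0 .$$
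Take $h_0\le\alpha_0/2$. It suffices to bound the integral of $|f|^n$ over the given set by $C\eta^nh^nr^{1-n+\sigma/2}$, and we may assume $r\le2R$.

The part where $|z|>1/2$ lies in the cone with $\alpha=2h$. It contributes at most $C\eta^nh^n$, which is enough because $1-n+\sigma/2<0$. On the part where $|z|\le1/2$ we have $\ell(z)=|z|$. If $2h/r\le\alpha_0$, this part contributes at most $C\eta^nr^{1+\sigma}(h/r)^n$. Otherwise $r<2h/\alpha_0$, and with $M=\int|f|^n|z|^{-1-\sigma}$ it contributes at most
$$Mr^{1+\sigma}\le M(2/\alpha_0)^{n+\sigma/2}h_0^{\sigma/2}\,h^nr^{1-n+\sigma/2}.$$
This is enough if $h_0$ is small. The regularity of $y$ follows by taking $h=r$. \qed

\noindent{\bf Rescaling.} Put $N=1/t$, and dilate space by $N$ and time by $N^2$. Thus $b(z)$ becomes $N^{-1}b(z/N)$, the same happens to $b_k$ and $f$, and $\psi(z)$ becomes $\psi(z/N)$. We keep the same names. Now $x=0$, $y=Ne_1$, the time horizon is $N$, and $\ell$ refers to the new endpoints. The law of $Z$ and the ratio $q/p$ are unchanged. We have
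$$|\nabla\psi|=O(N^{-1}),\qquad V:=\tfrac12(\Delta\psi+|\nabla\psi|^2)=O(N^{-2}).$$

We will fix a small $\delta>0$, then take $\eps$ sufficiently small, and then let $N\to\infty$. Constants $C$ depend only on $d$ and $\gamma$. The symbols $O$ and $o$ refer to $N\to\infty$. They may depend on $b,\delta,\eps,\psi$, but not on the truncation level $k$.

By Lemma \ref{L:gauge} with $h=r$, for every fixed $\rho$,
\begin{equation}\label{ends}
\sum_{i\geq0}\beta_{|f|+|\nabla\psi|}(z,2^{-i}\rho)=o(1)\qquad\hbox{for }z=x,y .
\end{equation}
Since $f\in L^n$ before rescaling, for every $\eta>0$ there is $A\geq1$, independent of $N$, such that
\begin{equation}\label{ui}
\|(|f|-A/N)_+\|_n^n\le\eta N .
\end{equation}

Let $Q_j$ be the closed unit cube centered at $j\in\bZ^d$. Call $j$ {\it bad} if $\|f\|_{L^n(Q_j)}>\delta$, and set
$$a_j=\delta\wedge\|f\|_{L^n(Q_j)}+\sup_{Q_j}|V| .$$
We also regard $a$ as the function equal to $a_j$ on $Q_j$. For large $N$, $a\le2\delta$.

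Let $\varrho_*(z)=\varrho(z-x)+\varrho(y-z)$. For $r,E\in\{1,2,4,\dots\}$, let $\Omega(r,E)$ be the union of the cubes $Q_j$ with $r\le1+\ell(j)<2r$ and $\varrho_*(j)<2E$. Put $h=\min(r,\sqrt{Er})$. The set $\Omega(r,E)$ lies in $\{|\bar z|\le Ch\}$, and its projection on the first axis has length at most $Cr$. So its volume is at most $Crh^n$. If $E\le N$, it is empty unless $r\le CN$. Hence Lemma \ref{L:gauge} provides $\theta\in(0,1)$, independent of $N$, such that for large $N$,
\begin{equation}\label{Om}
\|f\|_{L^n(\Omega(r,E))}+\|a\|_{L^n(\Omega(r,E))}\le C\eps\,h\,r^{1/n-1}(r/N)^\gamma\qquad\hbox{if }E\le\theta N .
\end{equation}
Here the contribution $O(N^{-2})r^{1/n}h$ of $V$ has been absorbed.

Let $\nu(E)$ be the number of bad $j$ with $\varrho_*(j)<2E$. Summing the $n$-th powers of \eqref{Om} over $r$ and using $h^nr^{1-n}\le E$ gives the first of the following bounds. The second follows from \eqref{ui}:
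\begin{equation}\label{nu}
\nu(E)\le C(\eps/\delta)^nE\quad\hbox{if }E\le\theta N,\qquad\sup_E\nu(E)=o(N).
\end{equation}
The right side of \eqref{Om} is at most $C\eps E^{1/2}(r/N)^\gamma$. So if $C\eps\le\delta$ and $E\le\theta N$,
\begin{equation}\label{far}
\<j-y\>\geq NE^{-1/(2\gamma)}\qquad\hbox{for every bad $j$ with }\varrho_*(j)<2E .
\end{equation}

A {\it chain} from $z$ to $z'$ is a sequence $\pi=(j_0,\dots,j_{m+1})$ with $j_0=z$, $j_{m+1}=z'$ and $j_1,\dots,j_m\in\bZ^d$. Write $|\pi|=m\geq0$, and define
$${\rm wt}(\pi)=\prod_{l=0}^m\Gamma(j_{l+1}-j_l)\prod_{l=1}^ma_{j_l},\qquad T_\lambda(z,z')=\sum_\pi\lambda^{|\pi|}{\rm wt}(\pi).$$
Thus $T_0(z,z')=\Gamma(z'-z)$. Since $\Gamma(\zeta)\le e^{\zeta_1-|\zeta|}$, the series converges geometrically when $\lambda\delta$ is small. Moving an endpoint by a bounded distance changes each weight by a bounded factor. Let $\Pi_E$ be the set of chains from $x$ to $y$ with $|\pi|\geq1$ and
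$$E\le1+\sum_l\varrho(j_{l+1}-j_l)<2E .$$
By subadditivity, all vertices of such a chain satisfy $\varrho_*<2E$.

\begin{lemma}\label{L:chain}
Let $\lambda\geq1$ depend only on $d$. If $\delta$ and $\eps$ are small and $N$ is large, then
$$\sum_{\pi\in\Pi_E}\lambda^{|\pi|}{\rm wt}(\pi)\le N^{-n/2}e^{-E/2}\times
\begin{cases}C\eps E^Ce^{C\eps^2E},&E\le\theta N,\\ e^{o(N)},&E>\theta N,\end{cases}$$
where $o(N)$ is uniform in $E$.
\end{lemma}

\pf Write $\Gamma=e^{-\varrho/2}\Gamma'$. The factors $e^{-\varrho/2}$ contribute at most $Ce^{-E/2}$. If $|\pi|=m$, some step has length at least $N/(m+1)$, and on that step $\Gamma'\le C^mN^{-n/2}$. Deleting it leaves a sequence starting from $x$ and a sequence ending at $y$, not both trivial. So the sum is at most $Ce^{-E/2}N^{-n/2}(S_xS_y-1)$, where
$$S_x=\sum_{m\geq0}\ \sum_{j_1,\dots,j_m}\ \prod_{l=1}^mC\,\Gamma'(j_l-j_{l-1})\,a_{j_l}\1_{\{\varrho_*(j_l)<2E\}},\qquad j_0=x,$$
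and $S_y$ is the analogous sum with reversed steps.

Let $Y$ be a Brownian motion with drift $e_1/2$, started uniformly in the unit cube centered at $x$. Let $H=Ca\1_{\cup_r\Omega(r,E)}$. By \eqref{g},
$$S_x\le\bE\exp\int_0^\infty H(Y_s)ds,$$
and the occupation density of $Y$ is at most $Cr^{-n/2}$ on $\Omega(r,E)$. The same holds for $S_y$ with the opposite drift, so we treat only $S_x$.

Suppose $E\le\theta N$. Put $H^r=H\1_{\Omega(r,E)}$ and $\eps_r=\eps E^{1/2}(r/N)^\gamma$. By \eqref{Om}, $\|H^r\|_n\le C\eps_rr^{1/n-1/2}$. Since $H^r$ is constant on unit cubes, this and H\"older's inequality give
$$\|H^r\|_\infty\le C\eps_r,\qquad\int\|H^r(z_1,\cdot)\|_n^2dz_1\le C\eps_r^2,\qquad r^{-n/2}\|H^r\|_1\le C\eps_rE^{(n-1)/2}.$$
Let $r_*=NE^{-1/(2\gamma)}$ and $H^*=\sum_{r\geq r_*}H^r$. For $r<r_*$ put $\alpha_r=c(r/r_*)^\gamma$, where $c=c(\gamma)$ is such that $\sum\alpha_r\le1/2$. Then $\eps_r/\alpha_r=\eps/c$.

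Apply Proposition \ref{P:FK}, with $H_2=0$, to $2H^*$ and to each $H^r/\alpha_r$. These functions are bounded by $C\delta$ and $C\eps$ respectively, and hence by $1/16$. For $H^*$ we sum the geometric series in $r$, using Minkowski's inequality, and take $\Lambda=Cr_*^{-n/2}$. In every case the resulting bound is $1+C\eps E^Ce^{C\eps^2E}$. H\"older's inequality with weights $1/2$ and $\alpha_r$ gives the same bound for $S_x$, which proves the first case.

Suppose $E>\theta N$. By \eqref{ui}, $H=H_1+H_2$ with $\|H_1\|_n^n\le C\eta N$ and $H_2\le CA/N$. Both are supported in $B(0,CN)$. Proposition \ref{P:FK} gives $S_x\le N^C\exp(C\eta^{2/n}N+CA)$, and $\eta$ is arbitrary. \qed

Let $k$ be at least twice the supremum of $|\nabla\psi|$ before rescaling. Then $f_k=(b_k-\nabla\psi)\1_{B(0,RN)}$ satisfies $|f_k|\le|f|$. Let ${\cal B}$ be the union of the bad cubes, and introduce the bounded drifts
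$$b^\circ=\nabla\psi+f_k,\qquad\tilde b=\nabla\psi+\tilde f,\quad\hbox{where }\tilde f=f_k\1_{{\cal B}^c}.$$
We mark the associated objects, including those in \eqref{uGw}, in the same way. For large $N$, the $L^n$ norm of $\tilde b$ on every $Q_j$ is at most $2\delta$. So Theorem \ref{T:max} and Lemma \ref{L:loc} apply to $\tilde b$ on all the balls of fixed radius used below. By \eqref{ends}, Lemma \ref{L:pole} applies to $b_k$ and $\tilde b$, and the distance from ${\cal B}$ to $\{x,y\}$ tends to infinity.

Put $\Phi(z)=e^{\psi(z)-z_1}$. Let $v_j(z)=\tilde\bE_ze^{-\tau_j/2}$, where $\tau_j$ is the hitting time of $Q_j$.

\begin{lemma}\label{L:good}
There is $\lambda=\lambda(d)\geq1$ such that, for small $\delta$ and large $N$,
\begin{align}
&\Phi(z)\tilde w(z)\le C\Phi(y)\<z-y\>^{-1/2}T_\lambda(z,y)\qquad\hbox{if }|z-y|\geq1,\label{ga}\\
&\Phi(z)v_j(z)\le C\Phi(j)T_\lambda(z,j),\label{gb}\\
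&\Big|e^{\psi(x)-\psi(y)}\frac{\tilde q(N,x,y)}{p(N,x,y)}-1\Big|\le CN^{n/2}(T_\lambda-T_0)(x,y)+o(1).\label{gc}
\end{align}
\end{lemma}

\pf Write $u=\tilde u$, and let $u_0(s,z)=\int_0^sp(s',z,y)ds'$. A direct computation gives
$$(\partial_s-\tfrac12\Delta)\big(e^\psi u-e^{\psi(y)}u_0\big)=e^\psi(\tilde f\cdot\nabla u-Vu),$$
with zero initial value. Define
\begin{gather*}
\hat u=e^{-s/2}\frac{\Phi(z)}{\Phi(y)}u,\qquad\hat u_0=e^{-s/2+y_1-z_1}u_0,\\
F_j(s)=\frac{e^{-s/2}}{\Phi(y)}\int_{Q_j}\Phi\,\big(|\tilde f||\nabla u|+|V|u\big),\\
U_z(s)=\int_{B(z,6\sqrt d)}\hat u(s,\cdot),\qquad D_z(s)=\int_{B(z,6\sqrt d)}|\hat u-\hat u_0|(s,\cdot).
\end{gather*}
Since $K_1$ is bounded below on bounded sets, the semigroup property gives
\begin{equation}\label{avg}
\int_{B(z,6\sqrt d)}K_s(\xi-z')\,dz'\le CK_{s+1}(j-z)\qquad\hbox{if }|\xi-j|\le\sqrt d .
\end{equation}
Let $*$ denote convolution in $s\geq0$. By Duhamel's formula, \eqref{K} and \eqref{avg},
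$$D_z\le C\sum_jK_{\cdot+1}(j-z)*F_j,\qquad U_z\le D_z+CK_{\cdot+1}(y-z)*e^{-\cdot/2}.$$
If $|j-y|>7\sqrt d$, then $F_j\le Ca_jU_j$, by Lemma \ref{L:loc}(i) applied at each time. For the other $j$ we have $\int_0^\infty F_j\,ds=o(1)$, by \eqref{ann}, \eqref{ends} and Lemma \ref{L:pole}.

Now iterate these inequalities. Only finitely many $F_j$ are nonzero, and the kernels are bounded, so the remainder tends to zero on bounded time intervals. Each chain with $|\pi|=m$ produces the convolution of $m+1$ kernels with a function whose $L^1$ norm is either $2$ or $o(1)$. We use \eqref{Kb}, taking the supremum norm on the longest step $\zeta$ and the $L^1$ norm on the others. Since $\<\zeta\>^{-1/2}\le C2^m\<z-y\>^{-1/2}$, we obtain, for some $\lambda=\lambda(d)$,
\begin{equation}\label{UD}
\begin{aligned}
\sup_sU_z(s)&\le C\<z-y\>^{-1/2}T_\lambda(z,y),\\
\sup_sD_z(s)&\le C\<z-y\>^{-1/2}\big(T_\lambda-T_0+o(1)T_0\big)(z,y).
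\end{aligned}
\end{equation}

{\it Proof of \eqref{ga}.} Let $\Psi(z)=\Phi(y)\Phi(z)^{-1}\<z-y\>^{-1/2}T_\lambda(z,y)$. For $|z-y|\geq1$,
$$\tilde w(z)\le C\Psi(z)+C\delta\sup_{B(z,4)\setminus B(y,1)}\tilde w .$$
This follows from Lemma \ref{L:loc}(iii) and \eqref{UD} if $|z-y|\geq5$, and from Lemma \ref{L:pole} otherwise. The function $\tilde w$ is bounded off $B(y,1)$, and $\sup_{B(z,4)}\Psi\le C\Psi(z)$. For small $\delta$, iteration gives $\tilde w\le C\Psi$.

{\it Proof of \eqref{gb}.} Off $Q_j$ we have $\tilde\cL v_j=v_j/2$. Let $\chi$ be a smooth cutoff which is $0$ on $B(j,8\sqrt d)$ and $1$ off $B(j,9\sqrt d)$. Then
$$\tfrac12(1-\Delta)(e^\psi\chi v_j)=e^\psi\chi(\tilde f\cdot\nabla v_j-Vv_j)-\nabla\chi\cdot\nabla(e^\psi v_j)-\tfrac12e^\psi v_j\Delta\chi .$$
Since $v_j\le1$, Lemma \ref{L:loc}(i) bounds the $L^1$ norm of the last two terms by $Ce^{\psi(j)}$. Put $U'_z=\Phi(j)^{-1}\int_{B(z,6\sqrt d)}\Phi v_j$. Inverting $\frac12(1-\Delta)$ and using \eqref{avg}, \eqref{Kb} and Lemma \ref{L:loc}(i), we get
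$$U'_z\le C\Gamma(j-z)+C\sum_i\Gamma(i-z)a_iU'_i .$$
For small $\delta$ the iteration converges, so $U'_z\le CT_\lambda(z,j)$ after enlarging $\lambda$. Theorem \ref{T:max} gives \eqref{gb} for $|z-j|\geq7\sqrt d$. For the other $z$ it follows from $v_j\le1$.

{\it Proof of \eqref{gc}.} Apply \eqref{smooth} at $x$ with $r=1$, and integrate by parts in $s$. By \eqref{pin} and \eqref{ends}, $\tv(x,B(x,1))=o(1)$. Hence
$$\tilde q(N,x,y)=\iint\partial_s\phi_1(s,\xi)\,u(N-s,x+\xi)\,ds\,d\xi+o(1)\,e^{N/2}\sup_{B(x,1)}\tilde w .$$
The same identity holds for $p$ and $u_0$, without the error term. On $B(x,1)$ we have $\psi=\psi(x)+O(1/N)$. Therefore
$$\big|\tilde q(N,x,y)-e^{\psi(y)-\psi(x)}p(N,x,y)\big|\le Ce^{N/2}\frac{\Phi(y)}{\Phi(x)}\Big(\sup_sD_x(s)+o(1)N^{-1/2}T_\lambda(x,y)\Big),$$
by \eqref{ga} and \eqref{UD}. Now \eqref{gc} follows from \eqref{UD}, the bound $T_0(x,y)\le N^{-n/2}$, and the identity
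\begin{equation}\label{norm}
e^{N/2}\Phi(y)/\Phi(x)=(2\pi N)^{d/2}e^{\psi(y)-\psi(x)}p(N,x,y).
\end{equation}
\qed

We can now prove the upper and lower bounds. Both are stated in the original variables.

\begin{proposition}\label{P:up}
$\displaystyle\limsup_{t\downarrow0}\ \limsup_{k\to\infty}\frac{q_k(t,x,y)}{p(t,x,y)}\le e^{I(x,y)}$.
\end{proposition}

\pf {\it Step 1: from $b_k$ to $b^\circ$.} These drifts agree on $D=B(0,RN)$. By the strong Markov property and Lemma \ref{L:pole},
$$q_k(N,x,y)\le q^\circ(N,x,y)+Ce^{N/2}\bE_xe^{-\tau_D/2},$$
where the expectation is for the drift $b_k$. The ball $D$ contains $\lfloor5N\rfloor$ disjoint concentric shells of thickness $2R_0$. By \eqref{ui}, for large $N$, in all but $N$ of them the hypothesis of Lemma \ref{L:loc}(ii) holds at every point of the middle sphere. Hence $\bE_xe^{-\tau_D/2}\le2^{1-4N}$, and
\begin{equation}\label{st1}
q_k(N,x,y)\le q^\circ(N,x,y)+o(1)\,p(N,x,y).
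\end{equation}

{\it Step 2: from $b^\circ$ to $\tilde b$.} These diffusions agree until the hitting time $\tau$ of ${\cal B}$. Let $R_2=R_0+\sqrt d$. For bad $j$, let $m_j$ be the maximum of $w^\circ$ on $\overline{B(j,R_2)}$, attained at $\xi_j$. The strong Markov property gives
\begin{gather}
q^\circ(N,x,y)\le\tilde q(N,x,y)+e^{N/2}\sum_{j\ {\rm bad}}v_j(x)m_j,\label{st2}\\
w^\circ(z)\le\tilde w(z)+\tilde\bE_z\big[e^{-\tau/2}w^\circ(X_\tau)\big].\label{st3}
\end{gather}
We claim that $\hat m_j=\Phi(j)m_j/\Phi(y)$ satisfies
\begin{equation}\label{order}
\hat m_j\le C\<j-y\>^{-1/2}T_\lambda(j,y)+C\sum_{i\ {\rm bad}:\ m_i>m_j}T_\lambda(j,i)\,\hat m_i .
\end{equation}
The positive function $w^\circ$ has no local maximum off $y$, because $w^\circ(z)\le\bE^\circ_z[e^{-\tau_B/2}w^\circ(X_{\tau_B})]$ for small balls $B$ around $z$. So if $|\xi_j-i|<R_2$ for some bad $i$, then $m_i>m_j$ and $|i-j|\le2R_2$, and \eqref{order} follows. Otherwise $B(\xi_j,R_0)$ does not meet ${\cal B}$, so $\tilde\bE_{\xi_j}e^{-\tau/2}\le1/2$ by Lemma \ref{L:loc}(ii). Then \eqref{st3} gives
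$$m_j\le\tilde w(\xi_j)+\tfrac12m_j+\sum_{i:\ m_i>m_j}v_i(\xi_j)m_i ,$$
and \eqref{order} follows from \eqref{ga} and \eqref{gb}.

When \eqref{order} is iterated, the values $m_j$ increase strictly, so no bad cube occurs twice. By \eqref{gb} and \eqref{norm}, the last term of \eqref{st2}, divided by $e^{\psi(y)-\psi(x)}p(N,x,y)$, is thus at most
\begin{equation}\label{sum}
N^{d/2}\sum_{l\geq1}C^l\sum_{\substack{j_1,\dots,j_l\\ \text{bad, distinct}}}T_\lambda(x,j_1)T_\lambda(j_1,j_2)\cdots T_\lambda(j_l,y)\,\<j_l-y\>^{-1/2}.
\end{equation}

{\it Step 3: summation.} Expand each $T_\lambda$ in \eqref{sum}, and concatenate the chains using $1\le a_j/\delta$ for bad $j$. Each term becomes a chain $\pi$ in some $\Pi_E$, with $l\le\nu(E)$ marked vertices. A chain can be marked in at most $2^{|\pi|}$ ways. We apply Lemma \ref{L:chain} with $2\lambda$ in place of $\lambda$, together with \eqref{nu} and \eqref{far}. This shows that both \eqref{sum} and $N^{n/2}(T_\lambda-T_0)(x,y)$ are at most
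$$\sum_{E\le\theta N}C\eps E^C\exp\Big(-\frac E2+C\eps^2E+C\Big(\frac\eps\delta\Big)^nE\log\frac C\delta\Big)+\sum_{E>\theta N}e^{-E/2+o(N)} .$$
For small $\eps$ this is at most $C\eps+o(1)$. Combining \eqref{st1}, \eqref{st2} and \eqref{gc}, we obtain
$$q_k(N,x,y)\le(1+C\eps+o(1))\,e^{\psi(y)-\psi(x)}p(N,x,y),$$
uniformly in large $k$. Finally, $\psi(y)-\psi(x)\le I(x,y)+\eps$, and $\eps$ is arbitrary. \qed

\begin{proposition}\label{P:low}
As $t\downarrow0$, $\log Z_t\to I(x,y)$ in $\bP^t_{x,y}$-probability. In particular,
$$\liminf_{t\downarrow0}\frac{q(t,x,y)}{p(t,x,y)}\geq e^{I(x,y)}.$$
\end{proposition}

\pf In the rescaled variables, the bridge at time $s$ has the density
$$(2\pi N)^{d/2}K_s(z-x)K_{N-s}(y-z).$$
We use \eqref{K} and the inequality
$$\frac\rho s\,e^{-(\rho-s)^2/(2s)}\le C(1+s^{-1/2})\,e^{-(\rho-s)^2/(4s)} .$$
On each half of $[0,N]$, bound the factor with the longer time by its supremum in time, and integrate the other factor in time. This gives
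\begin{equation}\label{occ}
\bE^N_{x,y}\int_0^N|f(X_s)|\frac{|y-X_s|}{N-s}ds\le C{\cal J}_1,\qquad\bE^N_{x,y}\int_0^N|f(X_s)|^2ds\le C{\cal J}_2,
\end{equation}
where
$${\cal J}_m=\int|f|^me^{-\varrho_*}\max(\ell^{m-d},\ell^{-n/2})\,dz .$$
The set $\{\ell\le1\}$ contributes $o(1)$ to ${\cal J}_m$, by \eqref{ends}. The set $\{\varrho_*\geq\theta N/2,\ \ell\geq1\}$ contributes $O(N^Ce^{-\theta N/2})$. For $E\le\theta N$, \eqref{Om} and H\"older's inequality give
$$r^{-n/2}\int_{\Omega(r,E)}|f|^m\le C\eps^mE^{n/2}r^{1-m}(r/N)^{m\gamma}.$$
Summing over $r$, and over $E$ with the weight $e^{-E}$, we get ${\cal J}_m\le C\eps^m+o(1)$ for $m=1,2$.

By It\^o's formula, $\int_0^N\nabla\psi(X_s)\cdot dX_s=\psi(y)-\psi(x)+O(1/N)$. Also $\int_0^N|\nabla\psi(X_s)|^2ds=O(1/N)$. So the exponent in \eqref{def}, computed for the drift $\nabla\psi+f$, is within $C\eps+o(1)$ of $I(x,y)$ in $L^1(\bP^N_{x,y})$. This exponent equals $\log Z$ unless the bridge leaves $B(0,RN)$, which has probability $o(1)$. As $\eps$ is arbitrary, the proposition follows. \qed

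\noindent{\bf Proof of Theorem \ref{T:main}.} For fixed $t$, the Girsanov exponentials of $b_k$ converge to $Z_t$ in $\bP^t_{x,y}$-probability, by dominated convergence. Fatou's lemma gives $q\le\liminf_kq_k$ at $(t,x,y)$. Propositions \ref{P:up} and \ref{P:low} therefore yield \eqref{main} for $q$, $\liminf_kq_k$ and $\limsup_kq_k$. The nonnegative variables $Z_t$ converge to $e^{I(x,y)}$ in probability, and their means have the same limit. Hence they converge in $L^1$. \qed

\section{Sharpness of the exponent}\label{S:4}

In this section $q^b$ denotes the continuous transition density for a drift $b\in\K_{d,1}$.

\begin{theorem}\label{T:sharp}
Let $d\geq3$, and let $\omega$ be a positive function with $\omega(t)\to0$ as $t\downarrow0$. There are a drift $b\in\K_{d,1}\cap\bigcap_{1\le p<d-1}L^p(\bR^d)$ and times $t_k\downarrow0$ such that
$$\lim_{k\to\infty}\frac{t_k}{\omega(t_k)}\log\frac{q^b(t_k,x,y)}{p(t_k,x,y)}=\infty\qquad\hbox{for all }x\neq y .$$
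\end{theorem}

Taking $\omega(t)=t$, we see that \eqref{mol} can fail at every pair of distinct points. The drift is built from thin pipes. Put
\begin{gather*}
\|b\|_\K=\sup_z\int|b(\xi)||z-\xi|^{1-d}d\xi,\\
{\cal D}_k=\{(x,y):|x|,|y|\le k,\ |x-y|\geq1/k\}.
\end{gather*}

\begin{lemma}\label{L:pipe}
Let $b^0$ be bounded with compact support, let $k\geq1$, and let $\eta>0$. There is $c>0$ with the following property. For every sufficiently small $t$, there is a bounded drift $b$ with compact support such that $\|b-b^0\|_\K\le\eta$, $\|b-b^0\|_p\le\eta$ for $1\le p\le n-1/k$, and
$$q^b(t,x,y)\geq e^{c/t}p(t,x,y)\qquad\hbox{on }{\cal D}_k .$$
\end{lemma}

\pf We choose parameters $M$ large, $\alpha$ small and $\theta$ small, in this order. Since $d\geq3$, generic segments are disjoint. So there are finitely many disjoint segments $[x_j,y_j]$, with directions $e^j$, such that each $(x,y)\in{\cal D}_k$ satisfies $|x-x_j|,|y-y_j|\le\theta$ for some $j$. Let $P_j$ be the $r$-neighborhood of $[x_j,y_j]$, where $r=Mt/\sqrt\alpha$. Put $b=(\alpha/t)e^j$ on $P_j$, and $b=b^0$ elsewhere.

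As $t\to0$, we have $\|b-b^0\|_p=O(t^{n/p-1})$. Also $\int_{P_j}|z-\xi|^{1-d}d\xi\le Cr$, and for each $z$ this integral is $O(r^n)$ for all but one $j$. Thus $\|b-b^0\|_\K\le CM\sqrt\alpha+o(1)$, which is at most $\eta$ for small $\alpha$ and $t$.

Let $T=(1-2\theta)t$. By the Chapman--Kolmogorov equation,
$$q^b(t,x,y)\geq\int_{B(x_j,r/2)}q^b(\theta t,x,z)\,\bP_z(X_T\in B(y_j,r))\,dz\ \inf_{\xi\in B(y_j,r)}q^b(\theta t,\xi,y).$$
Jensen's inequality in \eqref{def} gives
$$q^b(s,z,\xi)\geq p(s,z,\xi)\exp\big(-\|b\|_\infty(|z-\xi|+2\sqrt{ds})-\|b\|_\infty^2s/2\big).$$
For small $t$ we have $\|b\|_\infty\le1/t$, so the two outer factors are at least $e^{-(C\theta+o(1))/t}$.

Let $v=(y_j-x_j)/T$. Until it leaves $B(0,r)$, the process $X_s-x_j-sv$ is a Brownian motion with the constant drift $v'=(\alpha/t-|v|)e^j$. By the Cameron--Martin formula, for $z\in B(x_j,r/2)$,
$$\bP_z(X_T\in B(y_j,r))\geq C^{-1}\exp\big(-CT/r^2-2|v'|r-|v'|^2T/2\big).$$
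Here $tT/r^2\le\alpha/M^2$, $|v'|r=O(1)$ and $t|v'|^2T\le(|x-y|-\alpha)^2+C_k\theta$. Therefore, uniformly on ${\cal D}_k$,
$$t\log\frac{q^b(t,x,y)}{p(t,x,y)}\geq\frac\alpha k-\frac{\alpha^2}2-\frac{C\alpha}{M^2}-C_k\theta-o(1)\geq\frac\alpha{2k},$$
when the parameters are chosen as indicated and $t$ is small. \qed

\noindent{\bf Proof of Theorem \ref{T:sharp}.} We use the perturbation series $q^b=\sum_mI_m(b,\dots,b)$, in which $I_m$ is $m$-linear and
$$|I_m(b^1,\dots,b^m)(t,x,y)|\le t^{-d/2}\prod_{i=1}^mC\|b^i\|_\K .$$
See \cite{Z,KS} and the proof of \cite[Proposition 3.3]{CFZ}; the parabolic Kato norm used there is at most $C\|\cdot\|_\K$. It follows that there is $\eta_0>0$ such that
\begin{equation}\label{cont}
|q^b(t,x,y)-q^{b'}(t,x,y)|\le Ct^{-d/2}\|b-b'\|_\K\qquad\hbox{if }\|b\|_\K,\|b'\|_\K\le\eta_0 .
\end{equation}

Start with $b^{(0)}=0$. Obtain $b^{(k)}$ from $b^{(k-1)}$ by Lemma \ref{L:pipe}, with a tolerance $\eta_k\le\eta_{k-1}/2$, the resulting constant $c_k$, and a time $t_k$. Take $t_k\downarrow0$ so fast that $k\omega(t_k)+t_k\le c_k$. Once $t_k$ is fixed, take $\eta_{k+1}$ so small that $2Ct_k^{-d/2}\eta_{k+1}\le\frac12\min_{{\cal D}_k}p(t_k,\cdot,\cdot)$.

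The bounded drifts $b^{(k)}$ converge to a limit $b$ in $\|\cdot\|_\K$, so $b\in\K_{d,1}$. They also converge in $L^p$ for every $1\le p<n$. By \eqref{cont}, on ${\cal D}_k$ we have
$$q^b(t_k,x,y)\geq\tfrac12e^{c_k/t_k}p(t_k,x,y)\geq e^{k\omega(t_k)/t_k}p(t_k,x,y).$$
Every pair of distinct points belongs to ${\cal D}_k$ for all large $k$, and the theorem follows. \qed

\end{document}
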